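# Counting directions by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dona proved that a non-collinear set of $n\le q=p^e$ points in $\mathbb F_q^2$ determines more than $n/\sqrt q$ directions if $e$ is even, and more than $n/(p^{(e-1)/2}+1)$ if $e$ is odd. We give a short proof that uses only Lagrange interpolation, a dimension count and the binomial theorem. It needs no Rédei polynomials, lacunary polynomials or root multiplicities, and its two lemmas hold over every field. We also give a short proof of a stronger form of Dona's theorem on growth in $\mathrm{Aff}(\mathbb F_q)$.

## 1. Introduction

A set $A$ in an affine plane *determines* a direction if some line with that direction contains two points of $A$. Throughout, $n=|A|$ and $d$ is the number of directions determined by $A$. Also, $p$ is a prime and $q=p^e$.

Our main aim is a simple proof of the following theorem.

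**Theorem A** (Dona [4, Theorem 1.3]). *Let $A\subseteq\mathbb F_q^2$ be non-collinear, with $n\le q$. Then*
$$
d>\frac{n}{\sqrt q}\quad\text{if $e$ is even},\qquad\qquad d>\frac{n}{p^{(e-1)/2}+1}\quad\text{if $e$ is odd}.
$$

### Previous work

For $n=q=p$, Rédei and Megyesi [8] proved that $d\ge (p+3)/2$. Short proofs of this case were given by Lovász and Schrijver [6], by Dress, Klin and Muzychuk [5], and by Somlai [10]. Szőnyi [12], and independently Blokhuis, proved $d\ge(n+3)/2$ for $n\le q=p$. A very compact version of that argument appears in recent work of Sziklai [11, §2]. All these results concern prime fields.

For prime powers, the case $n=q$ is treated by Blokhuis, Ball, Brouwer, Storme and Szőnyi, and by Ball [3]. For $n\le q$, Fancsali, Sziklai and Takáts [13] proved $d\ge\frac{n-1}{t+1}+2$, where $t$ is a power of $p$ defined through an auxiliary polynomial. Dona deduced Theorem A from this bound. To my knowledge this is the only known route to the full theorem. It has five steps.

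1. Form the Rédei polynomial of $A$ and complete it to a two-variable polynomial $x^q+g(x,y)$, controlling the degrees of its coefficients.
2. Specialize $y$ to the undetermined directions to show that this polynomial is lacunary.
3. Specialize $y$ to a determined direction and extract a $p^l$-th root, with $l$ maximal.
4. Separate the distinct linear factors, their repetitions and the nonlinear factors, and bound the degree of each part.
5. Treat large $l$ by a separate geometric argument.

### What is new

We replace these steps by two estimates for one number, the degree $k$ of an interpolating polynomial.

**Theorem 1.** *Let $K$ be any field and let $A\subseteq K^2$ be finite and non-collinear. There is an integer $k$ with $2\le k<\min(n,d)$ such that*
$$
n\le k+t(k-1)\qquad\text{for every integer } t\ge1 \text{ with } \binom kt\ne0 \text{ in } K.
$$

The bound $k<d$ is a dimension count. The bound on $n$ counts the distinct roots of one polynomial. Theorem A then follows by choosing $t$.

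Dona's second main result concerns the group $\mathrm{Aff}(\mathbb F_q)$ of maps $x\mapsto ax+b$ with $a\neq0$. Identify such a map with the point $(a,b)$, put $\pi(a,b)=a$, and let $U$ be the subgroup of translations. We prove the following stronger form.

**Theorem B.** *Let $A=A^{-1}\subseteq\mathrm{Aff}(\mathbb F_q)$, with $n>1$ and $|A^3|=Cn$. Suppose that the elements of $A$ have no common fixed point.*

1. *If $n\le q$, then $|\pi(A)|<(p^{\lfloor e/2\rfloor}+2)\,C^3$.*
2. *If $n>q$, then $|\pi(A)|<(1+n/q)\,C^3$ and $A^8\supseteq U$.*

Following the prime-field theorem of Rudnev and Shkredov [9], Dona [4, Theorem 1.4] proved under the same hypotheses that

- $|\pi(A)|<(p^{\lfloor e/2\rfloor}+2)C^4$ if $n\le q$;
- $|\pi(A)|<(4+2\sqrt2)C^4$ if $q<n<(3+2\sqrt2)q$;
- $|\pi(A)|<2C^3n/q$ and $A^8\supseteq U$ if $n\ge(3+2\sqrt2)q$.

Since $C\ge1$, Theorem B implies all three statements. It replaces $C^4$ by $C^3$, and it gives $A^8\supseteq U$ in the middle range as well. Its proof does not need Vinh's incidence bound or Kneser's theorem, both of which are used in [4].

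None of the proofs below relies on a cited result.

## 2. Proofs of Theorems 1 and A

Let $A\subseteq K^2$ be finite and non-collinear. After a linear change of coordinates we may assume that $A$ determines the vertical direction. It then determines exactly $d-1$ finite slopes.

Let $y$ be an indeterminate and let $L=K(y)$. For $P=(a_P,b_P)\in A$ put
$$
z_P=a_Py-b_P\in L .
$$
These $n$ elements are distinct. So for each nonempty $S\subseteq A$ there is a unique polynomial $f_S\in L[x]$ of degree less than $|S|$ such that
$$
f_S(z_P)=a_P\qquad(P\in S).
$$
The map $(a,b)\mapsto(ay-b,\,a)$ is an invertible linear map of $L^2$, and collinearity is unaffected by extending the field. Hence
$$
\deg f_S\le1\iff S\text{ is collinear}.\tag{1}
$$
Put $f=f_A$ and $k=\deg f$. Then $2\le k<n$.

**Lemma 2.** $k\le d-1$.

*Proof.* Let $[S]\in L$ be the coefficient of $x^{|S|-1}$ in $f_S$. For distinct $P,Q\in S$ we have
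$$
(z_P-z_Q)f_S=(x-z_Q)f_{S\setminus\{Q\}}-(x-z_P)f_{S\setminus\{P\}},
$$
because both sides have degree less than $|S|$ and agree at $z_R$ for every $R\in S$. Comparing coefficients gives the usual recursion for divided differences:
$$
(z_P-z_Q)\,[S]=[S\setminus\{Q\}]-[S\setminus\{P\}].\tag{2}
$$

Let $V_j\subseteq L$ be the $K$-linear span of the elements $[S]$ with $|S|=j+1$. The element
$$
[\{P,Q\}]=\frac{a_P-a_Q}{z_P-z_Q}
$$
is $0$ if the line $PQ$ is vertical, and is $1/(y-m)$ if that line has slope $m$. Thus $\dim_K V_1\le d-1$.

We claim that
$$
V_j+yV_j\subseteq V_{j-1}\qquad(j\ge2).\tag{3}
$$
Let $|S|=j+1$. If $S$ is collinear, then $[S]=0$ by (1). Otherwise the differences $z_P-z_Q$ with $P,Q\in S$ span $K+Ky$ over $K$. Then (2) shows that both $[S]$ and $y[S]$ lie in $V_{j-1}$. This proves (3).

If $|S|=k+1$, then $f_S=f$ by uniqueness. So the leading coefficient $c\neq0$ of $f$ lies in $V_k$. Applying (3) $k-1$ times gives
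$$
c,\ yc,\ \dots,\ y^{k-1}c\in V_1 .
$$
These $k$ elements are linearly independent over $K$, so $k\le d-1$. ∎

**Lemma 3.** *If $t\ge1$ and $\binom kt\ne0$ in $K$, then $n\le k+t(k-1)$.*

*Proof.* Write $f(x)=\sum_{j=0}^kc_j(y)x^j$, and let $h$ be a new indeterminate. Replace $y$ by $y+h$ in the identity $f(z_P)=a_P$. This turns $z_P$ into $z_P+ha_P=z_P+hf(z_P)$, so
$$
\sum_{j=0}^k c_j(y+h)\,\bigl(z_P+hf(z_P)\bigr)^j=a_P .\tag{4}
$$
Expand $c_j(y+h)=\sum_{l\ge0}c_{j,l}h^l$ in $L[[h]]$, so that $c_{j,0}=c_j(y)$. This is possible because the denominator of $c_j(y+h)$ is nonzero at $h=0$.

The right side of (4) does not involve $h$. Taking the coefficient of $h^t$, we find that every $z_P$ is a root of
$$
E(x)=\sum_{j=0}^k\ \sum_{i=0}^{\min(j,t)}\binom ji\,c_{j,t-i}\;x^{j-i}f(x)^i\ \in L[x].
$$
The polynomial $x^{j-i}f(x)^i$ has degree $j+i(k-1)$. Since $k\ge2$ and $t\le k$, this degree is largest only at $(i,j)=(t,k)$. The coefficient of that term is $\binom kt c_k(y)\ne0$. So $E$ is a nonzero polynomial of degree $k+t(k-1)$ with at least $n$ distinct roots. ∎

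The two lemmas prove Theorem 1.

**Proof of Theorem A.** Taking $t=k$ gives $n\le k^2<d^2$. Hence $d>\sqrt n\ge n/\sqrt q$, which settles the case of even $e$.

For odd $e$, put $s=p^{(e-1)/2}$ and let $t$ be the largest power of $p$ dividing $k$. In characteristic $p$ we have $(1+x)^k=(1+x^t)^{k/t}$, so $\binom kt\equiv k/t\not\equiv0\pmod p$.

- If $t\le s$, then $n\le k+t(k-1)<(s+1)d$.
- If $t>s$, then $d>k\ge t\ge ps=q/s\ge n/s$.

In both cases $d>n/(s+1)$. ∎

## 3. Proof of Theorem B

We first recall Ruzsa's argument for the bound $|A^5|\le C^3n$. Let $j\ge3$, and fix a factorization $g=g_1\cdots g_{j+1}$, with all $g_i\in A$, for each $g\in A^{j+1}$. The map
$$
(g,w)\mapsto(g_1g_2w,\ w^{-1}g_3\cdots g_{j+1})
$$
from $A^{j+1}\times A$ to $A^3\times A^j$ is injective: the product of the two entries recovers $g$, and the first entry then recovers $w$. So $|A^{j+1}|\le C|A^j|$. Taking $j=3,4$ gives $|A^5|\le C^3n$.

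**Collinear sets.** Suppose $A$ lies on a non-vertical line $ax_0+b=x_1$. Then every element of $A$ maps $x_0$ to $x_1$. Since $A=A^{-1}$, every element also maps $x_1$ to $x_0$. There is no common fixed point, so $x_0\ne x_1$. Only one affine map swaps two given points, which contradicts $n>1$.

If $A$ lies on a vertical line, then $n\le q$ and $|\pi(A)|=1$, so the theorem holds. From now on assume that $A$ is non-collinear.

**Choosing a direction.** Some determined direction accounts for at most $n(n-1)/d$ of the ordered pairs of distinct points of $A$. Suppose that $r$ lines with this direction meet $A$, in $n_1,\dots,n_r$ points respectively. By Cauchy–Schwarz,
$$
\frac nr\le\frac1n\sum_i n_i^2=1+\frac1n\sum_i n_i(n_i-1)\le1+\frac{n-1}{d}.\tag{5}
$$

**Producing translations.** Choose distinct $u,v\in A$ on a line with this direction, and put $g=u^{-1}v=(\alpha,\beta)\in A^2$. As a vector, $(\alpha-1,\beta)=(v-u)/\pi(u)$, so it is nonzero and has the chosen direction.

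For $w=(a,b)$, the commutator $wgw^{-1}g^{-1}$ is the translation by
$$
\beta(a-1)-(\alpha-1)b .
$$
The level sets of this function of $(a,b)$ are exactly the lines with the chosen direction. Therefore
$$
T=\{wgw^{-1}g^{-1}:w\in A\}\subseteq U
$$
has exactly $r$ elements.

The set $AT$ has at least $r$ elements in each of the $|\pi(A)|$ cosets of $U$ that meet $A$. Also $AT\subseteq A^5g^{-1}$. Thus $r|\pi(A)|\le C^3n$, and (5) gives
$$
|\pi(A)|\le\Bigl(1+\frac{n-1}{d}\Bigr)C^3.\tag{6}
$$

**Conclusion.** If $n\le q$, then Theorem A gives $n/d<p^{\lfloor e/2\rfloor}+1$, and (6) proves part 1.

If $n>q$, then in every direction one of the $q$ parallel lines contains two points of $A$. So $d=q+1$, and (6) gives the bound in part 2. Moreover, (5) gives $n/r<1+n/q<2n/q$, so $|T|=r>q/2$. Hence $T$ meets $\tau T$ for every $\tau\in U$, which means that $U=TT^{-1}$. Every element of $TT^{-1}$ has the form
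$$
(w_1gw_1^{-1})(w_2g^{-1}w_2^{-1})\qquad(w_1,w_2\in A),
$$
and so lies in $A^8$. ∎

## 4. Remarks and credits

**The Szőnyi–Blokhuis bound.** Suppose $K$ has characteristic $0$, or characteristic $p\ge n$. Since $2\le k<n$, we may take $t=1$ in Theorem 1. This gives $n\le2k-1\le2d-3$, which is the sharp bound $d\ge(n+3)/2$.

**Both lemmas are sharp.** Let $A=F^2$, where $F$ is a finite subfield of $K$ of order $k$. Then $f=(x^k-x)/(y^k-y)$, $d=k+1$ and $n=k^2$. So equality holds in Lemma 2, and in Lemma 3 with $t=k$.

**Relation to the Rédei polynomial.** Over $\mathbb F_q$ we have $z_P^q-z_P=a_P(y^q-y)$. Hence $(y^q-y)f$ is the remainder of $x^q-x$ on division by the Rédei polynomial $\prod_P(x-z_P)$. Over a finite field, the statement of Lemma 2 therefore corresponds to the degree bound for this remainder in [13]. The proof through the inclusions (3), which does not use $x^q-x$, is new as far as I know. The interpolation identity behind (2) is the classical Aitken–Neville formula.

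**Sources of Lemma 3.** For $t=1$ the polynomial $E$ is $\partial_yf+f\,\partial_xf$. This case is the inflection-curve argument that bounds the number of invariant lines of a polynomial vector field [2, 7]. The duality between direction sets and supersolvable line arrangements [1] suggests looking for such a vector field.

The same first-order identity appears in Sziklai's study of the equality case over $\mathbb F_p$ [11, §2]. There it is derived from the Rédei polynomial, after the usual multiplicity argument. Here the shift $y\mapsto y+h$ proves the inequality itself. Taking the coefficient of $h^t$ then handles prime powers with no further work.

**Sources of Theorem B.** The commutator count is the one used in [9] and [4]. The change is to choose the direction by the standard second-moment estimate (5). This treats all sizes of $A$ at once and saves a factor of $C$.

**Scope.** Theorem 2.2 of [4] also contains an upper bound on $d$. Neither main theorem of [4] uses it, and we do not treat it.

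## References

1. B. Anzis and Ş. Tohăneanu, *On the geometry of real or complex supersolvable line arrangements*, arXiv:1501.04039.
2. J. C. Artés, B. Grünbaum and J. Llibre, *On the number of invariant straight lines for polynomial differential systems*, Pacific J. Math. 184 (1998), no. 2.
3. A. Blokhuis, S. Ball, A. E. Brouwer, L. Storme and T. Szőnyi, *On the number of slopes of the graph of a function defined on a finite field*, J. Combin. Theory Ser. A 86 (1999), 187–196; S. Ball, *The number of directions determined by a function over a finite field*, J. Combin. Theory Ser. A 104 (2003), 341–350.
4. D. Dona, *Number of directions determined by a set in $\mathbb F_q^2$ and growth in $\mathrm{Aff}(\mathbb F_q)$*, Discrete Comput. Geom. 66 (2021); arXiv:1910.06752. Theorem numbers refer to the arXiv version.
5. A. W. M. Dress, M. H. Klin and M. E. Muzychuk, *On $p$-configurations with few slopes in the affine plane over $\mathbb F_p$ and a theorem of W. Burnside's*, Bayreuth. Math. Schr. 40 (1992), 7–19.
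6. L. Lovász and A. Schrijver, *Remarks on a theorem of Rédei*, Studia Sci. Math. Hungar. 16 (1981), 449–454.
7. J. V. Pereira, *Vector fields, invariant varieties and linear systems*, Ann. Inst. Fourier 51 (2001), 1385–1405.
8. L. Rédei, *Lacunary Polynomials over Finite Fields*, North-Holland, 1973.
9. M. Rudnev and I. D. Shkredov, *On growth rate in $SL_2(\mathbb F_p)$, the affine group and sum-product type implications*, arXiv:1812.01671.
10. G. Somlai, *A new proof of Rédei's theorem on the number of directions*, arXiv:2212.12823.
11. P. Sziklai, *Equality in the direction bound over prime fields*, arXiv:2611.12055.
12. T. Szőnyi, *Around Rédei's theorem*, Discrete Math. 208/209 (1999), 557–575.
13. Sz. L. Fancsali, P. Sziklai and M. Takáts, *The number of directions determined by less than $q$ points*, J. Algebraic Combin. 37 (2013), 27–37.
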